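\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\lsm}{\lesssim}
\newcommand{\bmo}{\operatorname{BMO}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Kato-Ponce and Leibniz]{Kato-Ponce and fractional Leibniz: the full range and dimension-free bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine all Lebesgue and Hardy exponents for which the Kenig-Ponce-Vega-Li fractional Leibniz rule holds, in strong and in weak form. This includes the critical exponent $p=d/(d+s)$ and the $L^1$ endpoints. We then prove that whenever the rule holds on Lebesgue spaces in every dimension, it holds with a constant independent of the dimension. As applications we obtain dimension-free bounds for the Kato-Ponce commutator and for Calder\'on's commutator.
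\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $J^s=(1-\Delta)^{s/2}$ and $D^s=(-\Delta)^{s/2}$ on $\R^d$. Answering a question of Kato and Ponce \cite{KP}, Li \cite[Theorem 1.1]{Li} proved that for $s>0$ and $1<p<\infty$,
\begin{equation}\label{LiKP}
\|J^s(fg)-fJ^sg\|_p\lsm_{s,p,d}\|J^{s-1}\nabla f\|_p\|g\|_\infty+\|\nabla f\|_\infty\|J^{s-1}g\|_p,
\end{equation}
where the last term is not needed if $s\le1$. Our first result removes the dependence on $d$. Vectors and tensors always carry the Euclidean norm.

\begin{thm}\label{thmKP}
Let $s>0$, $1\le p<\infty$, $1<p_1,p_4<\infty$ and $1<p_2,p_3\le\infty$, with $\frac1p=\frac1{p_1}+\frac1{p_2}=\frac1{p_3}+\frac1{p_4}$. There is a constant $C$, depending only on $s$ and the exponents, such that for all $d\ge1$ and $f,g\in\cS(\R^d)$,
\begin{equation}\label{KP}
\|J^s(fg)-fJ^sg\|_p\le C\bigl(\|D^sf\|_{p_1}\|g\|_{p_2}+\|\nabla f\|_{p_3}\|J^{s-1}g\|_{p_4}\bigr).
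\end{equation}
If $s\le1$ the last term can be dropped. In both statements $D^sf$ may be replaced by $J^{s-1}\nabla f$.
\end{thm}

The main object of this paper is the fractional Leibniz rule behind this estimate. Let
\[
s=s_1+s_2>0,\qquad \frac1p=\frac1{p_1}+\frac1{p_2},\qquad p_*=\frac d{d+s}.
\]
Let $D^{s,\alpha}$ be the multiplier with symbol $i^{-|\alpha|}\partial^\alpha|\xi|^s$, and put
\begin{equation}\label{defR}
R(f,g)=D^s(fg)-\sum_{|\alpha|\le s_1}\frac1{\alpha!}\partial^\alpha f\,D^{s,\alpha}g-\sum_{|\beta|\le s_2}\frac1{\beta!}\partial^\beta g\,D^{s,\beta}f .
\end{equation}
As in \cite{Li}, \emph{the terms with $|\alpha|=s_1$ are omitted when $p_2=\infty$, and those with $|\beta|=s_2$ are omitted when $p_1=\infty$}. Extending the case $s<1$ due to Kenig, Ponce and Vega \cite{KPV}, Li \cite[Theorem 1.2]{Li} proved
\begin{equation}\label{Leib}
\|R(f,g)\|_p\lsm\|D^{s_1}f\|_{p_1}\|D^{s_2}g\|_{p_2}
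\end{equation}
for $s_1,s_2\ge0$, $1<p_1,p_2\le\infty$ and $p_*<p<\infty$, with BMO in place of $L^\infty$. See also \cite{FGO}.

We now settle the remaining exponents. Write $\cH^q$ for the real Hardy space if $q\le1$, for $L^q$ if $1<q<\infty$, and for BMO if $q=\infty$. Let $\cS_0$ be the set of $f$ with $\hat f\in C_c^\infty(\R^d\setminus\{0\})$. We leave aside $s\in2\mathbb N$, where $R$ is either zero or a combination of products $\partial^\alpha f\,\partial^\beta g$ with $|\alpha|=s_1$, $|\beta|=s_2$.

\begin{thm}\label{thmRange}
Let $s_1,s_2\in\R$ with $s>0$, $s\notin2\mathbb N$. The following estimates are considered for all $f,g\in\cS_0$, with $F=D^{s_1}f$ and $G=D^{s_2}g$.

\underline{Case 1}: Hardy spaces. Let $0<p_1,p_2\le\infty$ and $p<\infty$. Then
\begin{align*}
\|R(f,g)\|_p&\lsm\|F\|_{\cH^{p_1}}\|G\|_{\cH^{p_2}}\quad\text{if and only if } p>p_*,\\
\|R(f,g)\|_{p,\infty}&\lsm\|F\|_{\cH^{p_1}}\|G\|_{\cH^{p_2}}\quad\text{if and only if } p\ge p_*.
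\end{align*}

\underline{Case 2}: Lebesgue spaces. Let $1\le p_1,p_2\le\infty$. Then \eqref{Leib} holds if and only if $p_1,p_2>1$ and $p_*<p<\infty$. For $p<\infty$, it holds with $L^{p,\infty}$ on the left if and only if either $p>p_*$, or $p=p_*$ and $p_1,p_2>1$.

\underline{Case 3}: $p_1=1$ and $p=p_*$, so that $p_2=d/s$. Then
\[
\|R(f,g)\|_{p_*,\infty}\lsm\|F\|_1\|G\|_Y,\qquad
Y=\begin{cases}L^{d/s,1},&s<d,\\ \cH^{d/s},&s\ge d.\end{cases}
\]
For $s<d$ one cannot take $Y=L^{d/s,q}$ with $q>1$.

\underline{Case 4}: $p=\infty$. If neither $s_1$ nor $s_2$ is a nonnegative integer, then $\|R(f,g)\|_{\bmo}\lsm\|F\|_{\bmo}\|G\|_{\bmo}$.

When $s_1,s_2\ge0$, the estimates in Cases 1--3 extend to all $f,g\in\cS$.
\end{thm}

\begin{rem}
The closest earlier extension of the range is due to D'Ancona \cite{DA}. He proved the strong estimate of Case 1 for $0<s_j<1$ and $\frac{2d}{d+2s_j}<p_j<\infty$, and expected a more complete result. Case 1 replaces these two restrictions by the single necessary one. For $s=1$, the weak estimates at $p_*$ have prototypes in the work of C.~P.~Calder\'on \cite{CP} and Lai \cite{Lai} on Calder\'on's commutator, including the role of $L^{d,1}$.
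\end{rem}

\begin{rem}
For the two-term inequality
\begin{equation}\label{prod}
\|D^s(fg)\|_p\lsm\|D^sf\|_{p_1}\|g\|_{p_2}+\|f\|_{p_1}\|D^sg\|_{p_2},
\end{equation}
the threshold $p_*$ was found in \cite{GO,MS}, and Hardy space versions are in \cite{NT}. Bourgain and Li \cite{BL} and Oh and Wu \cite{OW1,OW2} showed that \eqref{prod} and two-term commutator estimates remain true in strong form at $L^\infty$ and $L^1$. By Case 2, the one-term estimate \eqref{Leib} does not. Also, Case 1 with $s_2=0$, together with interpolation of the terms in \eqref{defR}, shows that \eqref{prod} holds at $p=p_*$ with $L^{p_*,\infty}$ on the left, for $1<p_1,p_2<\infty$.
\end{rem}

Since $p_*\to1$ as $d\to\infty$, the Lebesgue exponents for which \eqref{Leib} holds in every dimension are those with $p_1,p_2>1$ and $1\le p<\infty$. For all of them the constant is uniform.

\begin{thm}\label{thmFree}
Let $s_1,s_2\ge0$, $s>0$, $1<p_1,p_2\le\infty$ and $1\le p<\infty$. There is $C=C(s_1,s_2,p_1,p_2)$ such that for all $d\ge1$ and $f,g\in\cS(\R^d)$,
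\[
\|R(f,g)\|_p\le C\|D^{s_1}f\|_{p_1}\|D^{s_2}g\|_{p_2}.
\]
\end{thm}

The proof also gives a uniform form of Calder\'on's theorem \cite{Ca}.

\begin{cor}\label{corCal}
For $1<p<\infty$, all $d\ge1$ and $a,f\in\cS(\R^d)$, we have $\|[D,a]f\|_p\le C_p\|\nabla a\|_\infty\|f\|_p$.
\end{cor}

\begin{rem}
For $s<2$, $s_1=s_2$ and $2\le p_1,p_2<\infty$, Theorem \ref{thmFree} follows from known dimension-free bounds for the carr\'e du champ of $D^s$; see \cite{JMP}. For finite exponents we average one-dimensional operators over Gaussian directions $\omega$, as was done for Riesz transforms in \cite{DR,Pi}. This alone does not treat the endpoint $p_2=\infty$. For instance, it bounds $[D,a]$ by $\E\|\omega\cdot\nabla a\|_\infty$, which can be of size $\sqrt d\,\|\nabla a\|_\infty$. At the endpoint we pass to the adjoint with values in $L^1$, and use a Mellin transform to reduce to commutators of complex order.

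We do not claim dimension-free versions of the BMO or weak type estimates.
\end{rem}

Section 2 fixes notation and Section 3 contains estimates for paraproducts and related sums. The positive part of Theorem \ref{thmRange} is proved in Section 4. Theorem \ref{thmFree} and Corollary \ref{corCal} are proved in Section 5, and Theorem \ref{thmKP} in Section 6. The counterexamples are in Section 7.

\section{Notation and preliminaries}
We use $\hat f(\xi)=\int f e^{-ix\cdot\xi}dx$, and associate with a symbol $m$ the operator
\[
T_m(F,G)(x)=(2\pi)^{-2d}\iint m(\xi,\eta)\hat F(\xi)\hat G(\eta)e^{ix\cdot(\xi+\eta)}d\xi d\eta .
\]
In Sections 5 and 6 the constants in $\lsm$ are independent of $d$. Elsewhere they may depend on $d$.

Let $\phi_0$ be smooth, radial and nonincreasing, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $\phi=\phi_0-\phi_0(2\,\cdot)$. The multipliers $\phi(2^{-j}\xi)$ and $\phi_0(2^{-j}\xi)$ define $F_j=P_jF$ and $F_{\le j}=P_{\le j}F$. Put $\tilde P_n=P_{\le n}-P_{\le-n}$. Let $\mathcal B$ be the space of $L^2$ functions whose spectrum is a compact subset of $\R^d\setminus\{0\}$. For $N$ large in terms of $d$ and the exponents, set
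\[
F_k^*(x)=\sup_y\frac{|F_k(y)|}{(1+2^k|x-y|)^N},\qquad
F^\sharp(x)=\sup_{k,y}\frac{|F_{\le k}(y)|}{(1+2^k|x-y|)^N}.
\]
Let $\cD_j$ be the set of dyadic cubes of side $\ell(Q)=2^{-j}$, let $c_Q$ be the center of $Q$, and let $\cM$ be the Hardy-Littlewood maximal operator. We use the following standard facts \cite{FS1,FS2,FJ,Tr}.
\begin{itemize}
\item[(F1)] $\|(F_k^*)_{l^2_k}\|_q+\|F^\sharp\|_q\lsm\|F\|_{\cH^q}$ for $0<q<\infty$.
\item[(F2)] $F_k^*\lsm\|F\|_{\bmo}$, and $\sum_{k\ge j}\int_Q(F_k^*)^2\lsm|Q|\|F\|_{\bmo}^2$ for $Q\in\cD_j$.
\item[(F3)] Mikhlin multipliers are bounded on $\cH^q$ for $0<q\le\infty$.
\item[(F4)] If $u_j$ has spectrum in $\{|\xi|\sim2^j\}$, then $\|\sum u_j\|_q\lsm\|(u_j)_{l_j^2}\|_q$ for finite sums and $0<q<\infty$.
\item[(F5)] For $1<r<\infty$, $\cM$ is bounded on $L^q(l^r)$ when $1<q<\infty$, and from $L^1(l^r)$ to $L^{1,\infty}(l^r)$.
\end{itemize}
Suppose $E_Q\subset Q$ and $|E_Q|\ge|Q|/2$. Since $1_Q\lsm(\cM1_{E_Q})^{1/\delta}$ for every $\delta>0$, (F5) gives
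\begin{equation}\label{EQ}
\|(a_Q1_Q)_{l^r_Q}\|_q\lsm\|(a_Q1_{E_Q})_{l^r_Q}\|_q,\qquad0<q,r<\infty.
\end{equation}

If $s_1,s_2\ge0$ and $f,g\in\cS$, then $R(\tilde P_nf,\tilde P_ng)\to R(f,g)$ pointwise. The $\tilde P_n$ are uniformly bounded on all the spaces we use, and $\tilde P_nD^af\to D^af$ in $L^q$ for $a\ge0$, $1<q\le\infty$. By Fatou's lemma it therefore suffices to prove our estimates for $R$ on $\cS_0$. On $L^q$ with $q>1$ this reduction does not change the constant.

\section{Paraproduct estimates}
Fix $\epsilon>0$ smaller than the distance from $s_i$ to $\mathbb Z\setminus\{s_i\}$ for $i=1,2$. For $Q\in\cD_j$ define
\[
F_Q=\sum_{k\le j}2^{-\epsilon(j-k)}F_k^*(c_Q),\qquad \chi_Q(x)=\Bigl(1+\frac{|x-c_Q|}{\ell(Q)}\Bigr)^{-d-s}.
\]
Replacing $c_Q$ by another point of $Q$ changes $F_Q$ by a bounded factor. By (F2) and Cauchy-Schwarz,
\begin{equation}\label{Carl}
\sum_{Q'\subset Q}F_{Q'}^2|Q'|\le C_0|Q|\|F\|_{\bmo}^2 .
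\end{equation}
Let $\Pi(F,G)=\sum_jF_{\le j-5}G_j$.

\begin{lem}\label{lemPara}
Let $0<p_1<\infty$, $0<p_2\le\infty$ and $F,G\in\mathcal B$. Then
\[
\Bigl\|\sum_QF_QG_Q1_Q\Bigr\|_p+\|\Pi(F,G)\|_p\lsm\|F\|_{\cH^{p_1}}\|G\|_{\cH^{p_2}}.
\]
\end{lem}
\begin{proof}
Following \cite{FJ}, we choose $E_Q\subset Q$ with $|E_Q|\ge|Q|/2$ such that $\Sigma=(G_Q1_{E_Q})_{l^2_Q}$ satisfies $\|\Sigma\|_{p_2}\lsm\|G\|_{\cH^{p_2}}$. For $p_2<\infty$, take $E_Q=Q$ and use (F1). For $p_2=\infty$, take
\[
E_Q=\Bigl\{x\in Q:\sum_{Q'\subset Q}G_{Q'}^21_{Q'}(x)\le2C_0\|G\|_{\bmo}^2\Bigr\}.
\]
Then $|E_Q|\ge|Q|/2$ by \eqref{Carl}. Considering the largest cube in any finite family with $x\in E_Q$, we get $\Sigma(x)^2\le2C_0\|G\|_{\bmo}^2$.

By \eqref{EQ} and Cauchy-Schwarz, the first term is $\lsm\|(F_Q1_Q)_{l^2_Q}\Sigma\|_p$. On $Q\in\cD_j$ we have $|F_{\le j-5}G_j|\lsm G_Q\inf_QF^\sharp$. So by (F4) and \eqref{EQ}, the second term is $\lsm\|F^\sharp\Sigma\|_p$. Now apply H\"older and (F1).
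\end{proof}

\begin{lem}\label{lemTail}
For $a_Q\ge0$ let $S=\sum a_Q1_Q$, $W=\sum a_Q\chi_Q$ and
\[
\mathcal C(x)=\sup_{Q\ni x}|Q|^{-1/p_*}\sum_{Q'\subset Q}a_{Q'}|Q'|^{1/p_*}.
\]
Then:
\begin{enumerate}
\item $\|W\|_p\lsm\|S\|_p$ for $p_*<p<\infty$, and $\|W\|_{p_*,\infty}\lsm\|S\|_{p_*}$;
\item $\|W\|_{p_*,\infty}\lsm\|S\|_{p_*,\infty}+\|\mathcal C\|_{p_*,\infty}$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $a_Q\chi_Q\lsm\cM(a_Q^{p_*}1_Q)^{1/p_*}$. So (1) is (F5) with $r=1/p_*$ and $q=p/p_*$.

For (2), normalize the right side to be $1$ and fix $\lambda>0$. Select $Q$ if
\[
\sum_{Q'\supset Q}a_{Q'}>\lambda\qquad\text{or}\qquad\sum_{Q'\subset Q}a_{Q'}|Q'|^{1/p_*}>\lambda|Q|^{1/p_*}.
\]
Selected cubes lie in $\{S>\lambda\}\cup\{\mathcal C>\lambda\}$. Hence the maximal ones $Q_i$ satisfy $\sum|Q_i|\lsm\lambda^{-p_*}$. Write $W=W'+W''$, where $W''$ collects the cubes contained in some $Q_i$.

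The cubes in $W'$ satisfy $\sum a_Q1_Q\le\min(S,\lambda)$. Since $p_*<1$,
\[
\|W'\|_1\lsm\int\min(S,\lambda)\lsm\lambda^{1-p_*}.
\]
If $Q\subset Q_i$ and $x\notin3Q_i$, then $\chi_Q(x)\lsm(|Q|/|Q_i|)^{1/p_*}\chi_{Q_i}(x)$. The parent of $Q_i$ is not selected, so $W''\lsm\lambda\sum\chi_{Q_i}$ outside $\bigcup3Q_i$. This majorant has integral $\lsm\lambda^{1-p_*}$. Chebyshev's inequality gives $|\{W>\lambda\}|\lsm\lambda^{-p_*}$.
\end{proof}

The next lemma is a form of real interpolation of Hardy spaces.

\begin{lem}\label{lemL1}
Let $b\ge0$ and let $B$ be sublinear on $\mathcal B$. Suppose that $\|BF\|_{r,\infty}\lsm\|F\|_{\cH^q}$ with $\frac1r=\frac1q+b$, for all $q$ near $1$. Then $\|BF\|_{p,\infty}\lsm\|F\|_1$ with $\frac1p=1+b$.
\end{lem}
\begin{proof}
Let $\|F\|_1=1$, and take $\frac d{d+1}<q_0<1<q_1$ near $1$. The Calder\'on-Zygmund decomposition at height $\mu$ gives $F=F^0+F^1$ with $\|F^i\|_{\cH^{q_i}}\lsm\mu^{1-1/q_i}$. Applying $\tilde P_n$ with $\tilde P_nF=F$, we may assume $F^i\in\mathcal B$. With $\mu=\lambda^p$ we obtain
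\[
|\{|BF|>\lambda\}|\lsm\sum_{i=0,1}(\mu^{1-1/q_i}/\lambda)^{r_i}=2\lambda^{-p}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thmRange}: the estimates}\label{secPos}
We allow any $s>0$, and replace $|\xi|^s$ by any symbol $A$ with
\begin{equation}\label{symA}
|\partial^\gamma A(\xi)|\le|\xi|^{s-|\gamma|},\qquad\xi\ne0,\quad|\gamma|\le L,
\end{equation}
where $L$ is large in terms of $d,s_i,p_i$. The constants will not depend on $A$. The corresponding remainder is $R_A(f,g)=T_m(F,G)$, where
\[
|\xi|^{s_1}|\eta|^{s_2}m(\xi,\eta)=A(\xi+\eta)-\sum_{|\alpha|\le s_1}\frac{\xi^\alpha}{\alpha!}\partial^\alpha A(\eta)-\sum_{|\beta|\le s_2}\frac{\eta^\beta}{\beta!}\partial^\beta A(\xi),
\]
with the convention stated after \eqref{defR}.

\begin{prop}\label{propDec}
Let $p<\infty$, or let $s_1,s_2$ be as in Case 4. For $F,G\in\mathcal B$ we have $T_m(F,G)=\mathcal P+\sum_jT_j$, where $T_j$ has spectrum in $\{|\xi|\le2^{j+2}\}$ and
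\begin{equation}\label{Tj}
|T_j|\lsm\sum_{Q\in\cD_j}F_QG_Q\chi_Q .
\end{equation}
Here $\mathcal P$ is a finite sum of terms $\Pi(M_1F,M_2G)$ and $\Pi(M_2G,M_1F)$ with Mikhlin multipliers $M_i$. The first kind occurs only if $p_1<\infty$, and the second only if $p_2<\infty$.
\end{prop}
\begin{proof}
Expand $T_m(F,G)=\sum_{k,j}T_m(F_k,G_j)$. Apart from paraproducts, each term is assigned to $T_{\max(j,k)}$.

\texttt{Low-high piece}: $k\le j-5$. Write $m=m_0+m_1$, where $m_1$ is formed with the sums over $|\alpha|\le s_1$ and $|\beta|<s_2$. Then $m_0$ consists of terms with $|\alpha|=s_1$ or $|\beta|=s_2$, each a product of Mikhlin symbols in $\xi$ and in $\eta$. By our convention $m_0=0$ if $p_1=\infty$. Summing over $k\le j-5$, the symbol $m_0$ gives the terms $\Pi(M_1F,M_2G)$.

Let $n$ be the least nonnegative integer greater than $s_1$. On this piece, Taylor's formula shows that the first two terms of $m_1$ together have size $2^{-(j-k)(n-s_1)}$. The term with index $\beta$ has size $2^{-(j-k)(s_2-|\beta|)}$. The integral form of the remainder gives the same bounds for scaled derivatives, so
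\begin{equation}\label{m1}
|\partial_\xi^\gamma\partial_\eta^{\gamma'}m_1|\lsm2^{-\epsilon(j-k)}2^{-k|\gamma|-j|\gamma'|}.
\end{equation}
After localization to $|\xi|\sim2^k$, $|\eta|\sim2^j$, the kernel of $m_1$ is thus bounded by
\[
C\,2^{-\epsilon(j-k)}2^{(k+j)d}(1+2^k|y|)^{-N-d-1}(1+2^j|z|)^{-N-d-1}.
\]
Hence $|T_{m_1}(F_k,G_j)|\lsm2^{-\epsilon(j-k)}F_k^*G_j^*$. The sum over $k$ is $\lsm F_QG_Q$ on $Q\in\cD_j$.

\texttt{High-low piece}. This is symmetric.

\texttt{Diagonal piece}: say $j-4\le k\le j$. The terms indexed by $\alpha$ and $\beta$ are $\lsm F_k^*G_j^*$. The remaining term is $K*(f_kg_j)$, where $\hat K=A\,\phi_0(2^{-j-2}\cdot)$. A dyadic decomposition of $A$ gives
\[
|K(y)|\lsm\sum_{l\le j+2}2^{l(d+s)}(1+2^l|y|)^{-d-s-1}\lsm2^{j(d+s)}(1+2^j|y|)^{-d-s}.
\]
Since $|f_kg_j|\lsm2^{-js}F_QG_Q$ on $Q\in\cD_j$, we obtain \eqref{Tj}.
\end{proof}

We now take $a_Q=F_QG_Q$ in Lemma \ref{lemTail}, so that $|T_m(F,G)|\lsm|\mathcal P|+W$.

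\underline{Case 1} follows from (F3), Lemma \ref{lemPara} and Lemma \ref{lemTail}(1).

\underline{Case 2}. If $p_1,p_2>1$, use Case 1. If $p>p_*$ and one or both of the $p_i$ equal $1$, apply Lemma \ref{lemL1} once or twice to the estimates of Case 1.

\underline{Case 3}. Put $r=d/s$ and $q=\min(1,r)$. By Lemmas \ref{lemPara} and \ref{lemL1}, both $\mathcal P$ and $S$ have $L^{p_*,\infty}$ norm $\lsm\|F\|_1\|G\|_{\cH^r}\lsm\|F\|_1\|G\|_Y$. By Lemma \ref{lemTail}(2), it remains to estimate $\mathcal C$.

Let $G^\flat=\sup_QG_Q1_Q$. Then $G^\flat\lsm G^\sharp\lsm\cM G$, so $\|G^\flat\|_{r,q}\lsm\|G\|_Y$. Fix $Q\in\cD_j$ and $l\ge j$. Since $F_k^*\lsm2^{kd}(1+2^k|\cdot|)^{-N}*|F|$, the average of $F_k^*$ over $Q$ is $\lsm\inf_Q\cM F$ for every $k$. Therefore
\[
\sum_{Q'\in\cD_l,\,Q'\subset Q}F_{Q'}|Q'|\lsm|Q|\inf_Q\cM F .
\]
For each of these $Q'$ we also have $G_{Q'}\le(G^\flat1_Q)^{\downarrow}(2^{-ld-1})$, where $\downarrow$ denotes the decreasing rearrangement. Multiplying by $2^{-ls}$ and summing in $l$ gives
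\[
\sum_{Q'\subset Q}a_{Q'}|Q'|^{1/p_*}\lsm|Q|\,\|G^\flat1_Q\|_{r,1}\inf_Q\cM F .
\]
Thus $\mathcal C\lsm\cM F\cdot\mathcal N$, where $\mathcal N(x)=\sup_{Q\ni x}|Q|^{-1/r}\|G^\flat1_Q\|_{r,q}$. As $q\le r$, Minkowski's inequality gives $\sum_i\|u1_{Q_i}\|_{r,q}^r\lsm\|u\|_{r,q}^r$ for disjoint cubes $Q_i$. Hence $\|\mathcal N\|_{r,\infty}\lsm\|G^\flat\|_{r,q}$. H\"older's inequality for weak spaces completes this case.

\underline{Case 4}. Here $\mathcal P=0$. Normalize both BMO norms to be $1$, and let $Q_0\in\cD_{j_0}$. By \eqref{Tj}, $\|T_j\|_\infty\lsm1$. By Bernstein's inequality, $\sum_{j<j_0}T_j$ has bounded oscillation on $3Q_0$. By \eqref{Tj} and \eqref{Carl},
\[
\int_{3Q_0}\sum_{j\ge j_0}|T_j|\lsm\sum_{Q_1\in\cD_{j_0}}\chi_{Q_1}(c_{Q_0})\sum_{Q\subset Q_1}F_QG_Q|Q|\lsm|Q_0|.
\]
Every cube lies in some $3Q_0$ of comparable size, so the BMO bound follows. \qed

\section{Proof of Theorem \ref{thmFree}}
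In this section and the next, \emph{all implied constants are independent of $d$}. Let $\omega$ be a standard Gaussian vector in $\R^d$. Let $D_\omega^z$ have symbol $|\omega\cdot\xi|^z$, and write $\xi'=\xi/|\xi|$. A multiplier depending only on $\omega\cdot\xi$ acts on the lines parallel to $\omega$, so it inherits its one-dimensional $L^q$ bound.

\subsection{Linear estimates}
Let $1<q<\infty$ and $\cM_\Delta u=\sup_te^{t\Delta}|u|$. We use three theorems of Stein \cite{St1,St2}:
\begin{equation}\label{Stein}
\|\nabla u\|_q\sim\|Du\|_q,\qquad\|\cM_\Delta u\|_q\lsm\|u\|_q,\qquad\|\mathfrak g(u)\|_q\lsm\|u\|_q,
\end{equation}
where $\mathfrak g(u)^2=\int_0^\infty|t\Delta e^{t\Delta}u|^2\frac{dt}t$. By Gaussian averaging, linear estimates extend to Hilbert space valued functions. Iteration therefore gives
\begin{equation}\label{Riesz}
\|\nabla^kD^{-k}u\|_q\lsm\|u\|_q .
\end{equation}
Next, $\nabla e^{t\Delta}u(x)=(2t)^{-1/2}\E[\omega\,u(x+\sqrt{2t}\,\omega)]$. Bessel's inequality and iteration give
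\begin{equation}\label{heat}
\|\nabla^ke^{t\Delta}u\|_\infty\lsm t^{-k/2}\|u\|_\infty .
\end{equation}
We also have $D^{i\tau}=\E D_\omega^{i\tau}/\E|\omega_1|^{i\tau}$ and $|\E|\omega_1|^{i\tau}|=\cosh(\pi\tau/2)^{-1/2}$. So $D^{i\tau}$ has norm $\lsm(1+|\tau|)e^{\pi|\tau|/4}$ on every $L^q$. Interpolation with $L^2$ yields (cf. \cite{Co})
\begin{equation}\label{imag}
\|D^{i\tau}u\|_q\lsm e^{\kappa|\tau|}\|u\|_q\quad\text{for some }\kappa=\kappa(q)<\pi/4 .
\end{equation}

Let $\Psi$ be the class of functions $\psi$ holomorphic in $\{\Re r>0\}$ such that, for some $\delta_0>0$, $|\psi(r)|\lsm\min(|r|,|r|^{-1})^{\delta_0}$ in each sector $|\arg r|\le\theta<\pi/2$. Write $\tilde\psi(z)=\int_0^\infty\psi(r)r^{-z}\frac{dr}r$ for the Mellin transform. Rotating the ray of integration gives $|\tilde\psi(i\tau)|\lsm e^{-\theta|\tau|}$ for each $\theta<\pi/2$.

As in \cite{Me}, Plancherel's theorem gives, pointwise,
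\[
\int_0^\infty|\psi(-t\Delta)u|^2\frac{dt}t=\frac1{2\pi}\int|\tilde\psi(i\tau)|^2|D^{2i\tau}u|^2d\tau\lsm\sum_{n\in\mathbb Z}e^{-2\theta|n|}\mathfrak g(D^{2in}u)^2 .
\]
The last step uses the same identity for $\mathfrak g$, whose weight $|\Gamma(1-i\tau)|^2$ is bounded below on $[0,1]$. Taking $\theta>2\kappa$, we conclude from \eqref{Stein}, \eqref{Riesz} and \eqref{imag} that
\begin{equation}\label{square}
\Bigl\|\Bigl(\int_0^\infty|\nabla^kD^{-k}\psi(-t\Delta)u|^2\frac{dt}t\Bigr)^{1/2}\Bigr\|_q\lsm\|u\|_q,\qquad\psi\in\Psi .
\end{equation}

\begin{lem}\label{lemDir}
For $a\ge0$, $1<q<\infty$ and $u\in\cS_0$, we have $(\E\|D_\omega^au\|_q^q)^{1/q}\lsm\|D^au\|_q$.
\end{lem}
\begin{proof}
First let $a=2n$ be an even integer. Then $D_\omega^{2n}u(x)$ is a polynomial of degree $2n$ in $\omega$, so its $L^q(\omega)$ norm is $\lsm$ its $L^2(\omega)$ norm. By Wick's formula,
\[
\E|D_\omega^{2n}u(x)|^2=\sum_{l=0}^nc_{n,l}|\nabla^{2l}D^{2n-2l}u(x)|^2,
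\]
with $c_{n,l}$ independent of $d$. So \eqref{Riesz} applies.

For general $a$, consider the analytic family $u\mapsto D_\omega^zD^{-z}u$ from $L^q(dx)$ to $L^q(d\omega\,dx)$, where $d\omega$ is Gaussian measure. On the lines $\Re z=0$ and $\Re z=2n>a$, its norm is $\lsm(1+|\Im z|)e^{\kappa|\Im z|}$. Stein's interpolation theorem finishes the proof.
\end{proof}

\subsection{The case $p_1,p_2<\infty$}
We have $|\xi|^s=c_s\E|\omega\cdot\xi|^s$ with $c_s$ independent of $d$. For $k\le s$ we may differentiate under the expectation:
\[
\sum_{|\alpha|=k}\frac{\xi^\alpha}{\alpha!}\partial^\alpha|\eta|^s=\frac1{k!}\partial_t^k|\eta+t\xi|^s\Big|_{t=0}=c_s\E\,\frac1{k!}\partial_t^k|\omega\cdot\eta+t\,\omega\cdot\xi|^s\Big|_{t=0}.
\]
Hence $R=c_s\E R_\omega$, where $R_\omega$ is the one-dimensional remainder acting on the lines $t\mapsto x+t\omega$. Section \ref{secPos} with $d=1$, followed by H\"older's inequality in the transverse variables, gives
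\[
\|R_\omega(f,g)\|_p\lsm\|D_\omega^{s_1}f\|_{p_1}\|D_\omega^{s_2}g\|_{p_2}.
\]
Since $p\ge1$, we can take expectations using Minkowski, H\"older and Lemma \ref{lemDir}. This proves the theorem in this case.

\subsection{A class of endpoint multipliers}
For $F,G,h\in\cS_0$ let $\Lambda_m=\int T_m(F,G)h\,dx$. The frequencies $\xi,\eta,\zeta$ of $F,G,h$ satisfy $\xi+\eta+\zeta=0$. We write $m\equiv0$ if
\[
|\Lambda_m|\lsm\|F\|_p\|G\|_\infty\|h\|_{p'}\quad\text{for every }1<p<\infty,
\]
and $m\equiv\tilde m$ if $m-\tilde m\equiv0$. This notion is symmetric in $\xi$ and $\zeta$.

We say that $m$ is of \emph{square type} if $|\Lambda_m|$ is bounded by a finite sum of integrals $\iint|U_t||V_t||W_t|\,dx\frac{dt}t$. Here $U_t$ and $W_t$ are obtained from $F$ and $h$ by operators as in \eqref{square}, and $\|V_t\|_\infty\lsm\|G\|_\infty$. By \eqref{square} and H\"older, such symbols are $\equiv0$.

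\begin{lem}\label{lemKey}
Let $\mu(r)=\ell\frac{r^2}{1+r^2}+\psi(r)$ with $\ell\in\mathbb C$, $\psi\in\Psi$, and let $k\ge0$ be an integer. Then
\[
(\xi'\cdot\eta')^k\mu(|\eta|/|\xi|)\equiv0\qquad\text{and}\qquad(\xi'\cdot\zeta')^k\mu(|\zeta|/|\xi|)\equiv0 .
\]
\end{lem}
\begin{proof}
\underline{Step 1}: With $n(\xi,v)=(\xi'\cdot v')^k\mu(|v|/|\xi|)$, we show that
\begin{equation}\label{swap}
n(\xi,\xi+\zeta)\equiv n(\xi,\zeta).
\end{equation}
Fix a small $\delta\in(0,1)$ and let $z=\delta+i\tau$. Then $\mu(r)=\frac1{2\pi}\int\tilde\mu(z)r^zd\tau$, and $|\tilde\mu(z)|\lsm e^{-\theta|\tau|}$ for all $\theta<\pi/2$. Put $n_z(\xi,v)=(\xi'\cdot v')^k(|v|/|\xi|)^z$. Since $\kappa<\pi/4$, it suffices to show that the bilinear operator in $(F,h)$ with symbol $n_z(\xi,\xi+\zeta)-n_z(\xi,\zeta)$ maps $L^p\times L^{p'}$ to $L^1$ with norm
\begin{equation}\label{growth}
\lsm(1+|\tau|)^Ce^{(\pi/4+\kappa)|\tau|}.
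\end{equation}

Let $H_k(t)=(-1)^ke^{t^2/2}\partial_t^ke^{-t^2/2}$ and $A(t)=|t|^z(\sgn t)^k$. For standard Gaussians $X,X'$ with correlation $\varrho$, we have $\E[H_k(X)\mid X']=\varrho^kH_k(X')$. Therefore
\[
\E[H_k(\omega\cdot\xi')A(\omega\cdot v)]=c(z)(\xi'\cdot v')^k|v|^z,\qquad c(z)=\E[H_k(\omega_1)A(\omega_1)].
\]
Integration by parts for $\Re z>k$ and analytic continuation give
\[
c(z)=\pi^{-1/2}2^{(z-k)/2}z(z-1)\cdots(z-k+1)\,\Gamma\Bigl(\frac{z-k+1}2\Bigr).
\]
So $c(z)\ne0$ on our line, and $|c(z)|^{-1}\lsm(1+|\tau|)^Ce^{\pi|\tau|/4}$ by Stirling's formula. The operator in question equals
\[
c(z)^{-1}\E\bigl[A_\omega(u_\omega h)-u_\omega A_\omega h\bigr],\qquad\widehat{u_\omega}(\xi)=H_k(\omega\cdot\xi')|\xi|^{-z}\hat F(\xi),
\]
where $A_\omega$ has symbol $A(\omega\cdot\xi)$.

After division by $C(1+|\tau|)^L$, the symbol $A$ satisfies \eqref{symA} with $d=1$, $s=\delta$. Apply Section \ref{secPos} on lines with $s_1=\delta$, $s_2=0$, and estimate the term $hA_\omega u_\omega$ by H\"older. This gives
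\[
\|A_\omega(u_\omega h)-u_\omega A_\omega h\|_1\lsm(1+|\tau|)^C\|D_\omega^\delta u_\omega\|_p\|h\|_{p'}.
\]
Now $D_\omega^\delta u_\omega$ is a fixed linear combination of the functions $D_\omega^{j+\delta}D^{-j-\delta}D^{-i\tau}F$, $0\le j\le k$, or of their Hilbert transforms in the direction $\omega$. By Lemma \ref{lemDir} and \eqref{imag}, $\E\|D_\omega^\delta u_\omega\|_p\lsm e^{\kappa|\tau|}\|F\|_p$. This proves \eqref{growth} and \eqref{swap}.

\underline{Step 2}: $\psi(|\zeta|/|\xi|)\equiv0$. Indeed, the corresponding form is
\[
\frac1{2\pi}\int\tilde\psi(i\tau)\int(D^{-i\tau}F)\,G\,(D^{i\tau}h)\,dx\,d\tau,
\]
and \eqref{imag} applies because $\kappa(p)+\kappa(p')<\pi/2$.

\underline{Step 3}: We show that $e_1\equiv0$, where
\[
e_1=\frac{|\zeta|^2}{|\xi|^2+|\zeta|^2},\qquad e_2=\frac{|\zeta|^2}{|\eta|^2+|\zeta|^2},\qquad e_3=\frac{|\zeta|^2}{|\xi|^2+|\eta|^2+|\zeta|^2}.
\]
Step 1 with $k=0$, $\mu(r)=r^2/(1+r^2)$ and $\xi,\zeta$ interchanged gives $1-e_2\equiv1-e_1$. Using $\xi+\eta+\zeta=0$, we compute
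\begin{align*}
e_2-e_3&=-\int_0^\infty\frac{1-e^{-t|\xi|^2}}{t|\xi|^2}\;t\,\xi\cdot(\eta+\zeta)\;e^{-t|\eta|^2}\;t|\zeta|^2e^{-t|\zeta|^2}\frac{dt}t,\\
2e_3-e_1&=-2\int_0^\infty t\,(\xi\cdot\zeta)\,e^{-t|\xi|^2}\;t|\zeta|^2e^{-t|\zeta|^2}\int_0^1e^{-\theta t|\eta|^2}d\theta\,\frac{dt}t .
\end{align*}
Both are of square type. The factors acting on $F$ correspond in \eqref{square} to $\lambda^{-1/2}(1-e^{-\lambda})$ and $\lambda^{1/2}e^{-\lambda}$. Those acting on $h$ correspond to $\lambda e^{-\lambda}$ and $\lambda^{3/2}e^{-\lambda}$. Those acting on $G$ are bounded by \eqref{heat}. Thus $e_3\equiv e_2\equiv e_1\equiv2e_3$. It follows that $e_3\equiv0$ and $e_1\equiv0$.

\underline{Step 4}: By Steps 2 and 3, $m:=\mu(|\zeta|/|\xi|)\equiv0$. Let $F_I$ and $h_I$ be the components of $\nabla^kD^{-k}F$ and $\nabla^kD^{-k}h$, and let $\gamma_I$ be independent standard Gaussians. Up to sign, the form with symbol $(\xi'\cdot\zeta')^km$ is
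\[
\sum_I\Lambda_m(F_I,G,h_I)=\E\,\Lambda_m\Bigl(\sum_I\gamma_IF_I,\;G,\;\sum_I\gamma_Ih_I\Bigr).
\]
H\"older and \eqref{Riesz} give the second assertion of the lemma. The first follows from \eqref{swap}, since $\eta=-(\xi+\zeta)$.
\end{proof}

\subsection{The case $p_2=\infty$}
The case $p_1=\infty$ is symmetric. We must show that $m\equiv0$ for the symbol $m$ of Section \ref{secPos} with $A=|\xi|^s$.

Fix an integer $K>s$. Put $\rho=|\xi|^2+|\eta|^2$ and $w=2\xi\cdot\eta$, so that $\rho+\theta w=(1-\theta)\rho+\theta|\zeta|^2$. By Taylor's formula,
\begin{equation}\label{Taylor}
|\xi+\eta|^s=\sum_{k<K}\binom{s/2}kw^k\rho^{s/2-k}+cw^K\int_0^1(1-\theta)^{K-1}(\rho+\theta w)^{s/2-K}d\theta .
\end{equation}
Write the negative power as a Laplace transform, rescale $t$ by $1-\theta$, and put $u=\theta/(1-\theta)$. The last term becomes
\[
c'w^K\int_0^\infty t^{K-s/2}e^{-t\rho}\,\Phi(t|\zeta|^2)\frac{dt}t,\qquad\Phi(\lambda)=\int_0^\infty\frac{e^{-\lambda u}\,du}{(1+u)^{1+s/2}} .
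\]
Its contribution to $\Lambda_m$ is a constant multiple of $\iint(U_t\cdot V_t)\,\Phi(-t\Delta)h\,dx\frac{dt}t$, where
\[
U_t=t^{\frac{K-s_1}2}\nabla^KD^{-s_1}e^{t\Delta}F,\qquad V_t=t^{\frac{K-s_2}2}\nabla^KD^{-s_2}e^{t\Delta}G .
\]
Both $U_t$ and $\sqrt t\,\nabla U_t$ are of the form in \eqref{square}. For $s_2>0$ we have $D^{-s_2}=c\int_0^\infty u^{s_2/2-1}e^{u\Delta}du$. Since $K>s_2$, \eqref{heat} gives
\[
\|V_t\|_\infty+\|\sqrt t\,\nabla V_t\|_\infty\lsm\|G\|_\infty,
\]
and for $s_2=0$ this bound is immediate. Now split
\[
\Phi(\lambda)=\Phi(0)+\Bigl(\Phi(\lambda)-\frac{\Phi(0)}{1+\lambda}\Bigr)-\Phi(0)\frac\lambda{1+\lambda}.
\]
The middle term belongs to $\Psi$, so it gives a symbol of square type. So does the last term, after the integration by parts
\[
\int(U_t\cdot V_t)(-t\Delta)(1-t\Delta)^{-1}h=\int\sqrt t\,\nabla(U_t\cdot V_t)\cdot\sqrt t\,\nabla(1-t\Delta)^{-1}h .
\]
The constant $\Phi(0)$ gives a multiple of $w^K\rho^{s/2-K}$.

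The sums subtracted in $R$ are the Taylor polynomials of $|\xi+\eta|^s$ in $\xi$ and in $\eta$, of degrees $<s_1$ and $\le s_2$. The last term of \eqref{Taylor} vanishes to order $K$ at $\xi=0$ and at $\eta=0$, so it does not contribute to them. Hence
\[
m\equiv\sum_{k=0}^Kc_k(\xi'\cdot\eta')^k\mu_k(|\eta|/|\xi|),
\]
where the $c_k$ are independent of $d$ and, with $\nu=s/2-k$,
\[
\mu_k(r)=r^{k-s_2}\Bigl[(1+r^2)^\nu-\sum_{k+2n\le s_2}\binom\nu nr^{2n}-\sum_{k+2n<s_1}\binom\nu nr^{2\nu-2n}\Bigr].
\]
These functions are holomorphic in $\{\Re r>0\}$. Near $r=0$, the binomial expansion of $\mu_k$ contains only the powers $r^{k+2n-s_2}$ with $k+2n>s_2$ and $r^{s_1-k-2n}$ with $k+2n<s_1$. All these exponents are positive. Near $r=\infty$ it contains only $r^{s_1-k-2n}$ with $k+2n\ge s_1$ and $r^{k+2n-s_2}$ with $k+2n\le s_2$. All these exponents are nonpositive. So Lemma \ref{lemKey} applies to each $\mu_k$, and $m\equiv0$. This proves Theorem \ref{thmFree}. \qed

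\begin{proof}[Proof of Corollary \ref{corCal}]
We may take $f,h\in\cS_0$. If $f,a,h$ have frequencies $\xi,\eta,\zeta$, then the form $\int h\,[D,a]f$ has symbol
\[
|\zeta|-|\xi|=-\eta\cdot\Bigl(\zeta'\frac{|\zeta|}{|\xi|+|\zeta|}-\xi'\frac{|\xi|}{|\xi|+|\zeta|}\Bigr).
\]
By Lemma \ref{lemKey} with $\mu(r)=r/(1+r)$ and duality, the bilinear operator $B(f,h)$ with symbol $|\zeta|/(|\xi|+|\zeta|)$ maps $L^p\times L^{p'}$ to $L^1$ uniformly in $d$. Therefore
\[
\|B(f,\nabla D^{-1}h)\|_1\sim\E\|B(f,\omega\cdot\nabla D^{-1}h)\|_1\lsm\|f\|_p\|h\|_{p'}.
\]
The other term is symmetric. Pairing with $\nabla a$ gives the result.
\end{proof}

\section{Proof of Theorem \ref{thmKP}}
We need a pointwise interpolation inequality of Hedberg type.

\begin{lem}\label{lemGN}
For $a>0$, $0<\theta<1$ and scalar or vector valued $u\in\cS$,
\[
|D^{\theta a}u|\lsm(\cM_\Delta D^au)^\theta(\cM_\Delta u)^{1-\theta}.
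\]
\end{lem}
\begin{proof}
Fix an integer $n>a/2$. Then $D^{\theta a}u=c\int_0^\infty(1-e^{t\Delta})^nu\;t^{-\theta a/2}\frac{dt}t$. The function $\lambda^{-a/2}(1-e^{-\lambda})^n$ is the Laplace transform of the $n$-th backward difference of $v_+^{a/2-1}/\Gamma(a/2)$, and this difference is integrable. Hence
\[
|(1-e^{t\Delta})^nu|\lsm\min\bigl(\cM_\Delta u,\;t^{a/2}\cM_\Delta D^au\bigr).
\]
Integrating in $t$ gives the claim.
\end{proof}

\underline{Step 1}: We prove \eqref{KP} with every $J$ replaced by $D$. Apply Theorem \ref{thmFree} with $s_1=s$, $s_2=0$. The term $gD^sf$ is bounded by H\"older. It remains to estimate $L_k=\sum_{|\alpha|=k}\frac1{\alpha!}\partial^\alpha fD^{s,\alpha}g$ for $1\le k\le s$, where $k=s$ occurs only if $p_2<\infty$.

The symbol of $L_k$ is a combination of the terms $(\xi\cdot\eta)^j|\xi|^{k-j}|\eta|^{s-k-j}$ with $0\le j\le k$ and $k-j$ even. The coefficients do not depend on $d$. Thus
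\[
|L_k|\lsm\sum_j|\nabla^jD^{-j}D^kf|\,|\nabla^jD^{-j}D^{s-k}g| .
\]
For $k=s$, \eqref{Riesz} gives the bound $\|D^sf\|_{p_1}\|g\|_{p_2}$. This settles $s\le1$. For $k=1<s$, only $j=1$ occurs, and we get $\|\nabla f\|_{p_3}\|D^{s-1}g\|_{p_4}$. For $1<k<s$, put
\[
\theta=\frac{k-1}{s-1},\qquad\frac1q=\frac\theta{p_1}+\frac{1-\theta}{p_3},\qquad\frac1r=\frac\theta{p_2}+\frac{1-\theta}{p_4}.
\]
Then $1<q,r<\infty$. By \eqref{Stein}, \eqref{Riesz} and Lemma \ref{lemGN} with $a=s-1$,
\[
\|L_k\|_p\lsm\|D^{k-1}\nabla f\|_q\|D^{s-k}g\|_r\lsm\bigl(\|D^sf\|_{p_1}\|g\|_{p_2}\bigr)^\theta\bigl(\|\nabla f\|_{p_3}\|D^{s-1}g\|_{p_4}\bigr)^{1-\theta}.
\]
Young's inequality completes this step.

\underline{Step 2}: Passage to $J^s$. Apply Step 1 in $\R^{d+1}$ to
\[
f(x)\chi(\varepsilon t)\qquad\text{and}\qquad g(x)e^{it}\chi(\varepsilon t),\qquad\text{where }\chi(t)=e^{-t^2}.
\]
Remove the factor $e^{it}$ and rescale $t$. Then $D^a$ becomes $(-\Delta_x+(b-i\varepsilon\partial_t)^2)^{a/2}$ with $b\in\{0,1\}$, acting on fixed Schwartz functions. As $\varepsilon\to0$, the results converge in $L^2\cap L^\infty$ to those for $(b-\Delta_x)^{a/2}$. They stay bounded in every $L^q$ with $1<q<\infty$, because $\|D^av\|_q\lsm\|v\|_q+\|\Delta^nv\|_q$ for $2n>a$. So they converge in these spaces too. Using Fatou's lemma on the left side, we obtain \eqref{KP}, without the last term if $s\le1$.

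\underline{Step 3}: Replacing $D^sf$ by $J^{s-1}\nabla f$. The operators $J^{-a}$, $a\ge0$, are contractions on $L^{p_1}$. The binomial series for $D^aJ^{-a}=(1-J^{-2})^{a/2}$ converges absolutely, so $D^aJ^{-a}$ is bounded uniformly in $d$. For $s\ge1$ it follows that $\|D^sf\|_{p_1}\lsm\|J^{s-1}Df\|_{p_1}\lsm\|J^{s-1}\nabla f\|_{p_1}$.

For $s<1$, write $f=u+v$ with $u=J^{-2}f$. Then $D^sv=D^{s+1}J^{-s-1}J^{s-1}Df$, so the contribution of $v$ is controlled by Step 2. For $u$, the formula $J^s=c\int_0^\infty(1-e^{-t}e^{t\Delta})t^{-s/2}\frac{dt}t$ gives
\[
\|[J^s,u]g\|_p\lsm\|g\|_{p_2}\int_0^\infty e^{-t}t^{-s/2}\,\E\|u(\cdot+\sqrt{2t}\,\omega)-u\|_{p_1}\frac{dt}t .
\]
The expectation is at most $\sqrt{2t}\,\E\|\omega\cdot\nabla u\|_{p_1}\lsm\sqrt t\,\|J^{s-1}\nabla f\|_{p_1}$. The integral converges because $s<1$. \qed

\section{Counterexamples}
We now prove the negative statements of Theorem \ref{thmRange}. Let $s\notin2\mathbb N$, and write $T=T_m$ with $A=|\xi|^s$. The symbol $m$ is homogeneous of degree $0$ and bounded, by \eqref{m1}. Away from $\xi=0$ and $\eta=0$ it is continuous, and it fails to be smooth exactly on $\xi+\eta=0$. We write $\varepsilon_k$ for independent random signs. Let $F^{a,b}$ have Fourier transform $\phi_0(2^{-b}\xi)-\phi_0(2^a\xi)$, so that $\|F^{a,b}\|_1\lsm1$.

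\begin{prop}
The strong estimates fail for $p\le p_*$, and the weak ones for $p<p_*$. The estimate $\|T(F,G)\|_{p_*,\infty}\lsm\|F\|_1\|G\|_Y$ fails for $Y=L^{d/s,q}$ if $s<d$ and $q>1$, and for $Y=L^1$ if $s=d$.
\end{prop}
\begin{proof}
The first part is the example of \cite{GO,MS}. Away from the origin, the kernel of $D^s$ is $c|x|^{-d-s}$ with $c\ne0$. For $f,g\in\cS_0$ the subtracted terms in \eqref{defR} are Schwartz functions. Therefore
\[
|x|^{d+s}R(f,g)(x)\to c\int fg\qquad\text{as }|x|\to\infty .
\]
Taking $g=\bar f\ne0$ proves the first statement.

The same limit gives $\|T(F,G)\|_{p_*,\infty}\gtrsim|\int F\,D^{-s}G|$. With $F=F^{a,a}$ and $a$ large, the weak estimate would imply $|D^{-s}G(0)|\lsm\|G\|_Y$. Let $\hat\psi=\phi$ and $G=\sum_{j=1}^n2^{js}\psi(2^jx)$. Then $D^{-s}G(0)\sim n$. For $s<d$ we have $|G|\lsm\min(2^{ns},|x|^{-s},|x|^{-d-1})$, so $\|G\|_{d/s,q}\lsm n^{1/q}$. For $s=d$ the sum telescopes, so $\|G\|_1\lsm1$. Both bounds give a contradiction as $n\to\infty$.
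\end{proof}

\begin{prop}
The estimate \eqref{Leib} fails for $p_1=p_2=\infty$.
\end{prop}
\begin{proof}
Suppose it holds, and let $F,G\in\cS_0$ vanish at $0$. The sums
\[
F^{(n)}=\sum_{k=1}^n\varepsilon_kF(2^k\cdot),\qquad G^{(n)}=\sum_{k=1}^n\varepsilon_kG(2^k\cdot)
\]
are bounded uniformly in $n$. On the other hand, $\E\,T(F^{(n)},G^{(n)})(0)=nT(F,G)(0)$. Hence $\iint m\hat F\hat G=0$ whenever $\int\hat F=\int\hat G=0$. This means that
\[
m(\xi,\eta)=m(\xi,\eta_1)+m(\xi_1,\eta)-m(\xi_1,\eta_1)
\]
for all nonzero $\xi,\eta,\xi_1,\eta_1$. Fix $\xi_0\ne0$, and choose $\xi_1\ne\xi_0$, $\eta_1\ne-\xi_0$. The right side is then smooth near $(\xi_0,-\xi_0)$, while the left side is not.
\end{proof}

\begin{prop}
The estimate \eqref{Leib} fails for $p_1=1$ and every $1\le p_2\le\infty$.
\end{prop}
\begin{proof}
Fix $G\in\cS_0$ with $G(0)=0$ and $D^{-s}G(0)\ne0$.

\underline{Step 1}: We study $T(\delta_0,G)$. The function $\int m(\xi,\eta)\hat G(\eta)e^{ix\cdot\eta}d\eta$ is bounded. For large $|\xi|$, its $\xi$-derivatives of order $l$ are $O(|\xi|^{-l})$, by the high-low version of \eqref{m1}. So $T(P_j\delta_0,G)(x)$ is $O(2^{jd})$ for all $j$, and $O(2^{-j}|x|^{-d-1})$ for large $j$. Thus, as $a,b\to\infty$, $T(F^{a,b},G)$ converges locally uniformly on $\R^d\setminus\{0\}$ to a continuous function $u$.

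It also converges in $\cS'$, to a distribution whose Fourier transform is a constant multiple of $\int m(\zeta-\eta,\eta)\hat G(\eta)d\eta$. Near $\zeta=0$, this integral is a smooth function plus
\[
|\zeta|^s\int|\zeta-\eta|^{-s_1}|\eta|^{-s_2}\hat G(\eta)\,d\eta .
\]
The last integral is smooth and nonzero at $\zeta=0$. So the Fourier transform is not a polynomial, and the distribution is not supported at the origin. Hence $|u|\ge c>0$ on some closed ball $B$ not containing $0$. After shrinking $B$, the sets $2^{-k}B$ are pairwise disjoint.

\underline{Step 2}: Let $G^k=2^{kd/p_2}G(2^k\cdot)$ and $G^{(n)}=\sum_{k=1}^n\varepsilon_kG^k$. Then $\|G^{(n)}\|_{p_2}\lsm n^{1/p_2}$. For $p_2=\infty$ this uses $G(0)=0$. For $p_2<\infty$ it follows from $|G^{(n)}|\lsm\min(2^{nd/p_2},|x|^{-d/p_2},|x|^{-d-1})$.

Take $F=F^{a,a}$ with $a$ large in terms of $n$. By scaling, for $1\le k\le n$ and $x\in2^{-k}B$,
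\[
|T(F,G^k)(x)|=2^{kd/p}|T(F^{a+k,a-k},G)(2^kx)|\gtrsim2^{kd/p}.
\]
For any complex numbers $z_l$ and each $k$, we have $\E|\sum_l\varepsilon_lz_l|^p\ge\frac12|z_k|^p$. Integrating over the sets $2^{-k}B$ gives $\E\|T(F,G^{(n)})\|_p^p\gtrsim n$. But \eqref{Leib} would bound this by $Cn^{p/p_2}$, and $p<p_2$.
\end{proof}

The case $p_2=1$ is symmetric, and the proof of Theorem \ref{thmRange} is complete.

\begin{thebibliography}{99}
\bibitem{BL} J. Bourgain and D. Li, On an endpoint Kato-Ponce inequality, Differential Integral Equations 27 (2014), 1037--1072.
\bibitem{Ca} A. P. Calder\'on, Commutators of singular integral operators, Proc. Nat. Acad. Sci. U.S.A. 53 (1965), 1092--1099.
\bibitem{CP} C. P. Calder\'on, On commutators of singular integrals, Studia Math. 53 (1975), 139--174.
\bibitem{Co} M. Cowling, Harmonic analysis on semigroups, Ann. of Math. 117 (1983).
\bibitem{DA} P. D'Ancona, A short proof of commutator estimates, arXiv:1709.01294.
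\bibitem{DR} J. Duoandikoetxea and J. L. Rubio de Francia, Estimations ind\'ependantes de la dimension pour les transform\'ees de Riesz, C. R. Acad. Sci. Paris 300 (1985).
\bibitem{FS1} C. Fefferman and E. M. Stein, Some maximal inequalities, Amer. J. Math. 93 (1971).
\bibitem{FS2} C. Fefferman and E. M. Stein, $H^p$ spaces of several variables, Acta Math. 129 (1972).
\bibitem{FJ} M. Frazier and B. Jawerth, A discrete transform and decompositions of distribution spaces, J. Funct. Anal. 93 (1990).
\bibitem{FGO} K. Fujiwara, V. Georgiev and T. Ozawa, Higher order fractional Leibniz rule, arXiv:1609.05739.
\bibitem{GO} L. Grafakos and S. Oh, The Kato-Ponce inequality, Comm. Partial Differential Equations 39 (2014).
\bibitem{JMP} M. Junge, T. Mei and J. Parcet, Noncommutative Riesz transforms -- dimension free bounds and Fourier multipliers, J. Eur. Math. Soc. 20 (2018).
\bibitem{KP} T. Kato and G. Ponce, Commutator estimates and the Euler and Navier-Stokes equations, Comm. Pure Appl. Math. 41 (1988).
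\bibitem{KPV} C. Kenig, G. Ponce and L. Vega, Well-posedness and scattering results for the generalized Korteweg-de Vries equation via the contraction principle, Comm. Pure Appl. Math. 46 (1993).
\bibitem{Lai} X. Lai, Multilinear estimates for Calder\'on commutators, arXiv:1712.09020.
\bibitem{Li} D. Li, On Kato-Ponce and fractional Leibniz, Rev. Mat. Iberoam. 35 (2019), 23--100.
\bibitem{Me} S. Meda, On the Littlewood-Paley-Stein $g$-function, Trans. Amer. Math. Soc. 347 (1995).
\bibitem{MS} C. Muscalu and W. Schlag, Classical and multilinear harmonic analysis, Vol. II, Cambridge Univ. Press, 2013.
\bibitem{NT} V. Naibo and A. Thomson, Coifman-Meyer multipliers: Leibniz-type rules and applications to scattering of solutions to PDEs, Trans. Amer. Math. Soc. 372 (2019).
\bibitem{OW1} S. Oh and X. Wu, On $L^1$ endpoint Kato-Ponce inequality, Math. Res. Lett. 27 (2020).
\bibitem{OW2} S. Oh and X. Wu, The Kato-Ponce inequality with polynomial weights, arXiv:2108.10412.
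\bibitem{Pi} G. Pisier, Riesz transforms: a simpler analytic proof of P. A. Meyer's inequality, S\'eminaire de Probabilit\'es XXII, Springer, 1988.
\bibitem{St1} E. M. Stein, Topics in harmonic analysis related to the Littlewood-Paley theory, Princeton Univ. Press, 1970.
\bibitem{St2} E. M. Stein, Some results in harmonic analysis in $\R^n$, for $n\to\infty$, Bull. Amer. Math. Soc. 9 (1983).
\bibitem{Tr} H. Triebel, Theory of function spaces, Birkh\"auser, 1983.
\end{thebibliography}
\end{document}
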